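\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,eucal}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\FIR}{\mathbf{FIR}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fgen}{\mathrm{fg}}
\newcommand{\fpres}{\mathrm{fp}}

\title[Duality for semilinear representations]{A short proof of the duality theorem for semilinear representations of the infinite symmetric group}
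\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagpal and Snowden showed that finitely generated smooth semilinear representations of the infinite symmetric group over $\bk(\xi_1,\xi_2,\ldots)$ are dual to finitely presented $\FIR^{\op}$-modules. We give a short, self-contained proof. The main observation is that, on restriction to the permutations of the even numbers, every representation has a permutation basis and every short exact sequence splits. Combined with partial fractions, this gives the injectivity, embedding, and noetherianity theorems in a few lines each, over any field $\bk$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bk$ be a field. The group $\fS=\bigcup_{n} \fS_n$ acts on $\bK=\bk(\xi_1,\xi_2,\ldots)$ by permuting the variables, and its smooth $\bK$-semilinear representations form an abelian category $\cA$. For a finite group acting faithfully on a field, the corresponding category is semisimple, by Galois descent. The category $\cA$ is not. Its structure was worked out by Rovinsky \cite{R1} and, independently, by Nagpal and Snowden \cite{NS}, who went on to describe its finitely generated objects in terms of linear algebra. The purpose of this paper is to give a simpler proof of that description.

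\subsection{The duality theorem}

The category $\FIR$ is obtained from the category of finite sets and injections by allowing rational functions as coefficients. Write $\cB$ for the category of $\FIR^{\op}$-modules. There are natural contravariant functors $\Phi$ and $\Psi$ between the category $\cA^{\fgen}$ of finitely generated objects of $\cA$ and the category $\cB^{\fpres}$ of finitely presented objects of $\cB$; the definitions are recalled in \S \ref{s:dual}. We prove the main theorem of Nagpal and Snowden \cite[Theorems~1.1 and~5.1]{NS} in full:

\begin{theorem} \label{thm:main}
Let $\bk$ be any field.
\begin{enumerate}[(a)]
\item The category $\cB$ is coherent but not locally noetherian, and $\cB^{\fpres}$ is an artinian abelian category.
\item The functors $\Phi$ and $\Psi$ are quasi-inverse anti-equivalences between $\cA^{\fgen}$ and $\cB^{\fpres}$.
\end{enumerate}
\end{theorem}

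\subsection{The method of proof} \label{ss:method}

Call an object of $\cA$ a {\bf permutation object} if it has a $\bK$-basis that is stable, as a set, under $\fS$. An example is the object $\bJ^n$ with basis indexed by $n$-tuples of distinct positive integers. Theorem~\ref{thm:main} is a formal consequence of three facts, in which all of the difficulty lies:
\begin{enumerate}[(i)]
\item Permutation objects are injective (Theorem~\ref{thm:inj}).
\item A finitely generated object embeds in a finite direct sum of $\bJ^n$'s (Theorem~\ref{thm:embed}).
\item A finitely generated object is noetherian (Theorem~\ref{thm:noeth}).
\end{enumerate}
We obtain all three from one construction. Given $M \in \cA$, keep only the action of the permutations of the even numbers and of the field $\bk(\xi_2,\xi_4,\ldots)$. After renumbering, this is again an object of $\cA$, which we denote by $\Sigma M$, and there is a natural injection $M \to \Sigma M$. We show that $\Sigma M$ is always a permutation object, that $\Sigma$ splits every short exact sequence, and that $M \to \Sigma M$ is split if $M$ is a permutation object (Theorem~\ref{thm:shift}). The key step is Lemma~\ref{lem:key}. It works because there are infinitely many odd numbers, so that any unwanted even index in a linear relation can be traded for an unused odd one.

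\subsection{Relation to previous work}

There are two earlier routes to the injectivity, embedding, and noetherianity theorems. Nagpal and Snowden \cite{NS} take noetherianity from Cohen's theorem on symmetric ideals. They prove a shift theorem by induction, and pass from it to the embedding theorem by a flatness and specialization argument, with a separate step for finite fields. They also use a cocycle computation to show that certain $\Ext^1$ groups vanish, and a dimension count to get injectivity. Rovinsky \cite{R1} (see also \cite[Appendix~A]{R3}) works with a more general class of fields. He uses growth estimates and a double induction to decompose a finitely generated object over an open subgroup, and proves noetherianity as a further theorem. In \cite{R2} he shows that morphisms of finitely generated objects split over open subgroups.

These two results of Rovinsky on open subgroups are the closest antecedents of Theorem~\ref{thm:shift}. Like the shift theorem of \cite{NS}, and its model for $\FI$-modules \cite{Nagpal}, they fix finitely many indices, and so one must show that some finite number is enough. Fixing infinitely many removes this problem, together with the hypothesis of finite generation. As a result we need no well-quasi-orders, growth estimates, cohomology, or specialization, and we use no result of the papers just cited. Apart from linear algebra and Yoneda's lemma, the only inputs are independence of characters and partial fractions.

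Several other ideas are borrowed. An infinite shift was considered for $\FI_G$-modules by Ramos \cite[\S 4.1]{Ramos}. Splitting over a subgroup and then retracting onto a smaller field is how Rovinsky proves in \cite{R1} that $\bK$ is injective; his retraction is the constant term of a Hahn series. Partial fractions appear in this subject in \cite{R2}, and we claim no novelty for Lemma~\ref{lem:pf}. The greedy choice of basis in Lemma~\ref{lem:key} was suggested by Kalai's work on symmetric matroids \cite{Kalai}. We deduce noetherianity from injectivity by the Bass--Papp argument \cite{Bass}. The two propositions of \S \ref{s:prelim} are standard (compare \cite[\S 2]{R1} and \cite[\S 2]{NS}), and the formal argument of \S \ref{s:dual} is essentially that of \cite[\S 5]{NS}.

\subsection{Notation}

The following symbols are used throughout:
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
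\item[{$[n]$}] the set $\{1,\ldots,n\}$, with $[\infty]=\{1,2,\ldots\}$
\item[$\fS^S$] the pointwise stabilizer in $\fS$ of a finite set $S$, with $\fS^n=\fS^{[n]}$
\item[$G$] the subgroup of $\fS$ fixing every odd number
\item[$\bK_n$] the subfield $\bk(\xi_1,\ldots,\xi_n)$ of $\bK$
\item[$\bL$] the subfield $\bk(\xi_2,\xi_4,\ldots)$ of $\bK$
\item[$\bI^n$] the permutation object with basis $e_A$, for $n$-element sets $A \subset [\infty]$
\item[$\bJ^n$] the permutation object with basis $e_{\alpha}$, for injections $\alpha \colon [n] \to [\infty]$
\end{description}

\subsection{Outline}

Definitions and two preliminary facts are in \S \ref{s:prelim}. The heart of the paper is \S \ref{s:shift}, which treats the functor $\Sigma$. We deduce (i)--(iii) in \S \ref{s:struc} and Theorem~\ref{thm:main} in \S \ref{s:dual}.

\section{Preliminaries} \label{s:prelim}

\subsection{The category $\cA$}

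An object of $\cA$ is a $\bK$-vector space $M$ with an additive action of $\fS$ that is {\bf semilinear}, meaning $\sigma(ax)=\sigma(a)\sigma(x)$ for $a \in \bK$ and $x \in M$, and {\bf smooth}, meaning $M=\bigcup_n M^{\fS^n}$. Morphisms are $\bK$-linear equivariant maps. An object is {\bf finitely generated} if it is spanned by finitely many $\fS$-orbits. As in \cite{NS}, a {\bf standard} object is a direct sum, possibly infinite, of $\bI^n$'s.

\begin{proposition} \label{prop:quot}
For each $M \in \cA$ there is a surjection $E \to M$ with $E$ standard.
\end{proposition}

\begin{proof}
The $\bK_n$-vector space $V=M^{\fS^n}$ is stable under $\fS_n$, and is spanned by its $\fS_n$-invariants. Indeed, suppose that a functional $\lambda \colon V \to \bK_n$ kills the invariants, and let $v \in V$. Applying $\lambda$ to $\sum_{\sigma \in \fS_n} \sigma(av)$ gives $\sum_{\sigma} \lambda(\sigma v) \sigma(a)=0$ for all $a \in \bK_n$, and so $\lambda(v)=0$ by independence of characters. Thus $M$ is spanned by vectors $y$ that are fixed by $\fS_n \times \fS^n$ for some $n$. Each such $y$ is in the image of the morphism $\bI^n \to M$ given by $e_{\sigma [n]} \mapsto \sigma y$.
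\end{proof}

\subsection{Permutation objects}

Any direct sum of permutation objects is a permutation object. The next result compares general permutation objects with the $\bJ^n$.

\begin{proposition} \label{prop:perm}
A finitely generated subobject of a permutation object embeds in a finite direct sum of $\bJ^n$'s.
\end{proposition}

\begin{proof}
The subobject lies in the span of finitely many orbits of basis vectors, so it is enough to embed the span of one such orbit $X$. Let $n$ be minimal such that $\fS^n$ fixes some $x \in X$, and let $U$ be the stabilizer of $x$.

We claim that $U$ preserves $[n]$. Let $\sigma \in U$ and put $T=\sigma [n]$, so that $U$ contains both $\fS^n$ and $\fS^T$. Pick $c \notin [n] \cup T$. The group $\fS^{[n] \cap T}$ is generated by the transpositions $(i\;c)$ that it contains, and each of these lies in $\fS^n$ or $\fS^T$. Hence $\fS^{[n] \cap T}$ fixes $x$, and the minimality of $n$ forces $T=[n]$.

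It follows that $\fS^n$ has finite index in $U$, and so the surjection $\fS/\fS^n \to X$ has finite fibers. Now $\fS/\fS^n$ is the basis of $\bJ^n$. Sending each element of $X$ to the sum of its fiber gives the required embedding.
\end{proof}

\section{The infinite shift theorem} \label{s:shift}

\subsection{Definitions}

Doubling all indices gives isomorphisms $\bK \to \bL$ and $\fS \to G$, which we write as $a \mapsto a^{\sharp}$ and $\sigma \mapsto \sigma^{\sharp}$. Thus $\xi_i^{\sharp}=\xi_{2i}$ and $\sigma^{\sharp}(2i)=2\sigma(i)$. The {\bf infinite shift} $\Sigma M$ of $M \in \cA$ is the additive group $M$, on which $a \in \bK$ acts by $a^{\sharp}$ and $\sigma \in \fS$ acts by $\sigma^{\sharp}$. This is semilinear since $(\sigma a)^{\sharp}=\sigma^{\sharp} a^{\sharp}$, and smooth since $(\fS^n)^{\sharp} \subset \fS^n$. We obtain an exact functor $\Sigma \colon \cA \to \cA$. By definition, a morphism $\Sigma M \to \Sigma N$ is an $\bL$-linear $G$-equivariant map $M \to N$, and $\Sigma M$ is a permutation object exactly when $M$ has a $G$-stable $\bL$-basis.

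For each $n$, choose $\tau_n \in \fS$ with $\tau_n(i)=2i$ for $i \le n$. If $x \in M$ is fixed by $\fS^m$ then $\tau_n x$ is the same for all $n \ge m$. We can therefore define
\begin{displaymath}
\eta_M \colon M \to \Sigma M, \qquad \eta_M(x)=\tau_n x \quad \text{for $n \gg 0$}.
\end{displaymath}
This formula shows that $\eta_M$ is additive, injective, and natural in $M$, and that $\eta_M(ax)=a^{\sharp} \eta_M(x)$. For $\sigma \in \fS_n$, the permutations $\tau_n \sigma$ and $\sigma^{\sharp} \tau_n$ agree on $[n]$; taking $n$ large gives $\eta_M(\sigma x)=\sigma^{\sharp} \eta_M(x)$. Thus $\eta_M$ is a morphism in $\cA$.

\subsection{Two stable bases}

We construct a $G$-stable basis of $M$ over $\bK$, and then one of $\bK$ over $\bL$.

\begin{lemma} \label{lem:key}
Let $\pi \colon E \to M$ be a surjection in $\cA$ with $E$ standard, and let $B$ be the natural basis of $E$. Then $\pi$ maps some $G$-stable subset $C$ of $B$ bijectively onto a $\bK$-basis of $M$.
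\end{lemma}

\begin{proof}
Each $b \in B$ is a vector $e_A$ in one of the summands of $E$; call the elements of $A$ the {\bf indices} of $b$. For a finite set $S$ of even numbers, let $B_S$ consist of those $b$ whose set of even indices is exactly $S$. Let $M_{<S}$ be the $\bK$-span of the sets $\pi(B_T)$ with $T \subsetneq S$. Choose a maximal subset $C_S \subset B_S$ such that the family $(\pi(b))_{b \in C_S}$ is linearly independent modulo $M_{<S}$.

For $g \in G$ we have $gB_S=B_{gS}$ and $gM_{<S}=M_{<gS}$, and if $gS=S$ then $g$ fixes every element of $B_S$. We may therefore choose $C_S$ for one $S$ of each cardinality and define the rest by $C_{gS}=gC_S$. The union $C$ of the $C_S$ is then $G$-stable. By maximality and induction on $|S|$, the span of $\pi(C)$ contains each $\pi(B_S)$, and so is all of $M$.

It remains to prove independence. Suppose that
\begin{displaymath}
\sum_{b \in D} a_b \, \pi(b)=0,
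\end{displaymath}
where $D \subset C$ is finite and non-empty, and each $a_b \in \bK$ is non-zero. Take $S$ maximal under inclusion such that $D$ meets $C_S$, and let $Z$ be the finite set of all indices of elements of $D$. Let $\sigma \in \fS$ exchange the even elements of $Z \setminus S$ with odd numbers outside $Z$, and fix everything else. Consider $b \in D \cap C_T$. If $T=S$ then $\sigma b=b$. If $T \ne S$ then $\sigma b \in B_{T \cap S}$, and $T \cap S \subsetneq S$ by the choice of $S$. Applying $\sigma$ to the relation thus gives
\begin{displaymath}
\sum_{b \in D \cap C_S} \sigma(a_b) \, \pi(b) \in M_{<S},
\end{displaymath}
contrary to the definition of $C_S$.
\end{proof}

\begin{example}
Let $\pi \colon \bI^1 \to \bK$ take every $e_{\{i\}}$ to $1$. It has no section in $\cA$, as $\bI^1$ has no non-zero invariants. In the lemma one can take $C=\{e_{\{1\}}\}$, and $a \mapsto a e_{\{1\}}$ is a $G$-equivariant section.
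\end{example}

\begin{lemma} \label{lem:pf}
The field $\bK$ has a $G$-stable $\bL$-basis $Y$ containing $1$.
\end{lemma}

\begin{proof}
For any field $F$, partial fraction decomposition says that $F(u)$ has the $F$-basis
\begin{displaymath}
\{u^i \mid i \ge 0\} \cup \{ u^i/p^m \mid \text{$p \in F[u]$ monic irreducible, $m \ge 1$, $0 \le i<\deg p$} \}.
\end{displaymath}
This basis contains $1$, and is stable under every automorphism of $F(u)$ that preserves $F$ and fixes $u$. Put $\bL_0=\bL$ and $\bL_j=\bL_{j-1}(\xi_{2j-1})$. We get a $G$-stable basis $Y_j$ of $\bL_j$ over $\bL_{j-1}$ that contains $1$. The set of products $Y_1 \cdots Y_j$ is a $G$-stable basis of $\bL_j$ over $\bL$. These sets increase with $j$, and we take $Y$ to be their union.
\end{proof}

\subsection{The theorem}

No finiteness hypothesis is needed in the following result.

\begin{theorem} \label{thm:shift}
The infinite shift has the following properties.
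\begin{enumerate}[(a)]
\item For every $M \in \cA$, the object $\Sigma M$ is a permutation object.
\item The functor $\Sigma$ takes short exact sequences to split short exact sequences.
\item If $P$ is a permutation object then $\eta_P \colon P \to \Sigma P$ has a left inverse in $\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be as in Lemma~\ref{lem:pf}. If $X$ is a $G$-stable $\bK$-basis of an object, then the set of products $YX$ is a $G$-stable $\bL$-basis that contains $X$.

(a) By Proposition~\ref{prop:quot} and Lemma~\ref{lem:key}, $M$ has a $G$-stable $\bK$-basis, and hence a $G$-stable $\bL$-basis.

(b) Let $q \colon M \to N$ be a surjection, and choose a surjection $\pi \colon E \to M$ with $E$ standard. Apply Lemma~\ref{lem:key} to $q\pi$ to get a set $C$. The $\bK$-linear map $N \to M$ that takes $q\pi(b)$ to $\pi(b)$ for $b \in C$ is a $G$-equivariant section of $q$, and so is a section of $\Sigma q$ in $\cA$.

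(c) Let $X$ be an $\fS$-stable $\bK$-basis of $P$. Since $\eta_P(x)$ lies in the $\fS$-orbit of $x$, the set $\eta_P(X)$ is contained in $X$. It is thus a $G$-stable subset of the $\bL$-basis $YX$. Its $\bL$-span is the image of the injection $\eta_P$, and the remaining elements of $YX$ span a $G$-stable complement.
\end{proof}

\section{The structure theorems} \label{s:struc}

\subsection{Injectivity}

\begin{theorem} \label{thm:inj}
Every permutation object $P$ is injective in $\cA$.
\end{theorem}

\begin{proof}
Let $N \subset M$ be objects of $\cA$ and let $f \colon N \to P$ be a morphism. Theorem~\ref{thm:shift}(b,c) provides a retraction $r \colon \Sigma M \to \Sigma N$ and a left inverse $\rho$ of $\eta_P$. By naturality of $\eta$, the composite
\begin{displaymath}
M \xrightarrow{\ \eta_M\ } \Sigma M \xrightarrow{\ r\ } \Sigma N \xrightarrow{\ \Sigma f\ } \Sigma P \xrightarrow{\ \rho\ } P
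\end{displaymath}
restricts on $N$ to $\rho \circ \Sigma f \circ \eta_N=\rho \circ \eta_P \circ f=f$.
\end{proof}

\subsection{Embedding}

\begin{theorem} \label{thm:embed}
Every $M \in \cA^{\fgen}$ embeds in a finite direct sum of $\bJ^n$'s.
\end{theorem}

\begin{proof}
The map $\eta_M$ embeds $M$ in $\Sigma M$, which is a permutation object by Theorem~\ref{thm:shift}(a). Now apply Proposition~\ref{prop:perm}.
\end{proof}

\subsection{Noetherianity}

\begin{theorem} \label{thm:noeth}
Every $M \in \cA^{\fgen}$ is noetherian.
\end{theorem}

\begin{proof}
Let $N_1 \subset N_2 \subset \cdots$ be subobjects of $M$, with union $N$. Each element of $N$ is killed by all but finitely many of the maps $N \to N/N_i \to \Sigma(N/N_i)$, and so these define a morphism
\begin{displaymath}
f \colon N \to \bigoplus_{i \ge 1} \Sigma(N/N_i).
\end{displaymath}
The target is a permutation object, so $f$ extends to $M$ by Theorem~\ref{thm:inj}. As $M$ is finitely generated, the image lies in finitely many summands. Thus for large $i$ the injection $\eta_{N/N_i}$ is zero, that is, $N_i=N$.
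\end{proof}

\section{The duality with $\FIR^{\op}$-modules} \label{s:dual}

\subsection{Definitions}

We recall the set-up of \cite[\S 5]{NS}, working with a skeleton of $\FIR$. The objects are the sets $[n]$ for $n \ge 0$. A morphism $[m] \to [n]$ is a formal $\bK_n$-linear combination of symbols $[\phi]$, one for each injection $\phi \colon [m] \to [n]$. Composition is $\bk$-bilinear, and is given by
\begin{displaymath}
(d\,[\psi]) \circ (c\,[\phi])=d\,\psi_*(c)\,[\psi \phi],
\end{displaymath}
where $\psi_*$ substitutes $\xi_{\psi(i)}$ for $\xi_i$.

The category $\cB$ consists of the $\bk$-linear functors from $\FIR^{\op}$ to $\bk$-vector spaces. Put $\bP^n=\Hom_{\FIR}(-,[n])$. A module is {\bf finitely presented} if it is the cokernel of a map between finite direct sums of $\bP^n$'s. To say that $\cB$ is {\bf coherent} means that $\cB^{\fpres}$ is closed under kernels in $\cB$, and so is an abelian subcategory.

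Define $\cJ \colon \FIR^{\op} \to \cA$ by $\cJ([n])=\bJ^n$, with a morphism $c\,[\phi] \colon [m] \to [n]$ acting by
\begin{displaymath}
\bJ^n \to \bJ^m, \qquad e_{\alpha} \mapsto \alpha_*(c) \, e_{\alpha \phi}.
\end{displaymath}
We can regard $\cJ$ as an object of $\cB$ on which $\bK$ and $\fS$ act by endomorphisms. The functors in Theorem~\ref{thm:main} are
\begin{displaymath}
\Phi(M)=\Hom_{\cA}(M,\cJ(-)), \qquad \Psi(N)=\Hom_{\cB}(N,\cJ).
\end{displaymath}
Here $\Phi(M)$ is an object of $\cB$, and $\Psi(N)$ is a semilinear representation; we will see that the latter is smooth when $N$ is finitely presented. Evaluation gives natural maps $M \to \Psi\Phi(M)$ and $N \to \Phi\Psi(N)$.

\subsection{The proof}

We first treat the objects $\bJ^n$ and $\bP^n$.

\begin{lemma} \label{lem:basic}
We have $\Phi(\bJ^n) \cong \bP^n$ and $\Psi(\bP^n) \cong \bJ^n$, and the evaluation maps of $\bJ^n$ and $\bP^n$ are isomorphisms.
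\end{lemma}

\begin{proof}
Since $\bJ^n$ has basis $\fS/\fS^n$, we have $\Hom_{\cA}(\bJ^n,\bJ^m)=(\bJ^m)^{\fS^n}$. An $\fS^n$-invariant vector can only involve basis vectors with finite $\fS^n$-orbit, namely the $e_{\phi}$ with $\phi([m]) \subset [n]$. These are fixed by $\fS^n$, and so their coefficients lie in $\bK^{\fS^n}$. This field is $\bK_n$, by the same reasoning applied to the finitely many variables on which a rational function depends. Thus $\cJ$ induces bijections
\begin{displaymath}
\Hom_{\FIR}([m],[n]) \to \Hom_{\cA}(\bJ^n,\bJ^m),
\end{displaymath}
that is, an isomorphism $\bP^n \to \Phi(\bJ^n)$. Yoneda's lemma gives $\Psi(\bP^n) \cong \bJ^n$. Under these identifications, both evaluation maps are the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor $\Phi$ is exact by Theorem~\ref{thm:inj}, and $\Psi$ takes cokernels to kernels. We begin with (b).

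Let $M \in \cA^{\fgen}$. Two applications of Theorem~\ref{thm:embed} give an exact sequence $0 \to M \to E^0 \to E^1$ in which the $E^i$ are finite direct sums of $\bJ^n$'s. We obtain exact sequences
\begin{displaymath}
\Phi(E^1) \to \Phi(E^0) \to \Phi(M) \to 0, \qquad
0 \to \Psi\Phi(M) \to \Psi\Phi(E^0) \to \Psi\Phi(E^1).
\end{displaymath}
By Lemma~\ref{lem:basic}, the first shows that $\Phi(M)$ is finitely presented, and the second that $M \to \Psi\Phi(M)$ is an isomorphism.

Let $N \in \cB^{\fpres}$, and choose a presentation $Q_1 \to Q_0 \to N \to 0$ by finite direct sums of $\bP^n$'s. Then $\Psi(N)$ is the kernel of $\Psi(Q_0) \to \Psi(Q_1)$, and so belongs to $\cA^{\fgen}$ by Lemma~\ref{lem:basic} and Theorem~\ref{thm:noeth}. Since $\Phi$ is exact, so is
\begin{displaymath}
\Phi\Psi(Q_1) \to \Phi\Psi(Q_0) \to \Phi\Psi(N) \to 0,
\end{displaymath}
and Lemma~\ref{lem:basic} shows that $N \to \Phi\Psi(N)$ is an isomorphism. This proves (b).

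We turn to (a). By (b), each morphism in $\cB^{\fpres}$ is isomorphic to $\Phi(f)$ for some morphism $f$ in $\cA^{\fgen}$. Its kernel and cokernel in $\cB$ are $\Phi(\coker f)$ and $\Phi(\ker f)$, which are finitely presented. Thus $\cB$ is coherent and $\cB^{\fpres}$ is abelian. The category $\cB^{\fpres}$ is artinian because its opposite $\cA^{\fgen}$ is noetherian. Finally, there are no injections $[m] \to [0]$ for $m>0$, and so every $\bk$-subspace of $\bP^1([0])=\bk(\xi_1)$ is a submodule of $\bP^1$ concentrated in degree~$0$. Since $\bk(\xi_1)$ has infinite dimension over $\bk$, the finitely generated module $\bP^1$ is not noetherian.
\end{proof}

\end{document}
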